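\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\QWEP}{\mathrm{QWEP}}
\newcommand{\UMD}{\mathrm{UMD}}
\newcommand{\OUMD}{\mathrm{OUMD}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Two-sided dilations and functional calculus\\ on vector valued noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Arhancet's theorem on the $H^\infty(\Sigma_\theta)$ functional calculus, $\theta<\frac\pi2$, of selfadjoint Markov semigroups on the spaces $L^p(M,E)$. Selfadjointness makes the dilation formula valid for negative times, and a computation with the Fej\'er kernel turns this fact into a gain in the angle. The interpolation and martingale hypotheses of the theorem are replaced by the weaker assumption that the Banach space $S^p(E)$ is UMD.
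\end{abstract}

\section{Introduction}

In \cite{Arh}, C. Arhancet carried a theorem of M. Junge, C. Le Merdy and Q. Xu \cite{JMX} over to vector valued noncommutative $L^p$-spaces. He proved that the negative generators of certain Markov semigroups have a bounded $H^\infty$ functional calculus on a sector $\Sigma_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\theta\}$ with $\theta<\frac\pi2$. A dilation to a group gives the angles larger than $\frac\pi2$, and the difficulty is to get below this value. We show that the same dilation is enough for this as well.

We first fix the terminology, which is that of \cite{Arh}.

\begin{defi}
Let $\phi$ and $\psi$ be normal faithful states on von Neumann algebras $M$ and $N$. A Markov map is a unital completely positive map $S\colon M\to N$ which satisfies $\psi\circ S=\phi$ and intertwines the two modular groups. Its adjoint is the Markov map $S^*\colon N\to M$ determined by $\phi(S^*(y)x)=\psi(yS(x))$. A Markov map $T$ on $(M,\phi)$ is selfadjoint if $T^*=T$. It is $\QWEP$-factorizable (resp. hyper-factorizable) if $T=J_0^*J_1$ for two Markov $*$-monomorphisms of $M$ into an algebra with $\QWEP$ (resp. a hyperfinite algebra).
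\end{defi}

\begin{defi}\label{def:dil}
A $w^*$-continuous semigroup $(T_t)_{t\geq0}$ of Markov maps on $(M,\phi)$ is $\QWEP$-dilatable if
\begin{equation}\label{eq:dil}
T_t=J^*U_tJ,\qquad t\geq0,
\end{equation}
where $J$ is a Markov $*$-monomorphism into an algebra $(N,\psi)$ with $\QWEP$ and $(U_t)_{t\in\R}$ is a $w^*$-continuous group of Markov $*$-automorphisms of $N$.
\end{defi}

The spaces $L^p(M,E)$ of algebras with QWEP are defined in \cite{Arh} for locally-$C^*(\mathbb F_\infty)$ operator spaces $E$, and we keep this convention for $E$ throughout. These spaces and the properties $\OUMD_q$ and $\OUMD'_q$ are recalled in Section 2. The result to be proved is \cite[Theorem 1.4]{Arh}.

\begin{thm}[Arhancet]\label{th:A}
Let $(T_t)_{t\geq0}$ be a $\QWEP$-dilatable semigroup of selfadjoint Markov maps on an algebra $(M,\phi)$ with $\QWEP$. Let $1<p,q<\infty$ and $0<\alpha<1$ satisfy $\frac1p=\frac{1-\alpha}2+\frac\alpha q$, and let $E=(OH(I),F)_\alpha$. Suppose either that the $T_t$ are hyper-factorizable and $F$ is $\OUMD_q$, or that they are $\QWEP$-factorizable and $F$ is $\OUMD'_q$. Then the negative generator $A_p$ of $(T_t\ot Id_E)_{t\geq0}$ on $L^p(M,E)$ has a completely bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\frac\pi2$.
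\end{thm}

Selfadjointness is tacit in the arXiv version of \cite{Arh}, whose proof uses Rota dilations, which only selfadjoint maps possess. It cannot be omitted. The rotations of $L^\infty(\mathbb T)$, with $p=q=2$ and $E=F=\C$, satisfy all the other hypotheses, and their generator has spectrum $i\Z$.

Our main result contains both cases of Theorem \ref{th:A}.

\begin{thm}\label{th:B}
Let $(T_t)_{t\geq0}$ be a $\QWEP$-dilatable semigroup of selfadjoint Markov maps on an algebra $(M,\phi)$ with $\QWEP$, and let $1<p<\infty$. If the Banach space $S^p(E)$ is $\UMD$, then $A_p$ has a completely bounded $H^\infty(\Sigma_\theta)$ functional calculus on $L^p(M,E)$ for some $\theta<\frac\pi2$.
\end{thm}

Taking adjoints in \eqref{eq:dil} gives $T_{|t|}=J^*U_tJ$ for all real $t$. This is the operator form of the reversibility of a symmetric Markov process, and it reduces Theorem \ref{th:B} to a statement about Banach spaces.

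\begin{thm}\label{th:C}
Let $-A$ generate a strongly continuous semigroup $(T_t)_{t\geq0}$ on a complex Banach space $X$. Suppose that there are a bounded strongly continuous group $(U_t)_{t\in\R}$ on a $\UMD$ space $Y$ and bounded operators $J\colon X\to Y$, $Q\colon Y\to X$ such that
\begin{equation}\label{eq:two}
T_{|t|}=QU_tJ,\qquad t\in\R.
\end{equation}
Then $A$ is sectorial of type $<\frac\pi2$ and has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\frac\pi2$.
\end{thm}

The idea is that \eqref{eq:two} bounds $f(A)$ in terms of the \emph{even part} of $f$ on the imaginary axis. The odd part is a conjugate function of the even part and is not controlled by it. This keeps the spectrum of the single operator $A^i$ away from the circles of radii $e^{\pm\pi/2}$, and the spectral radius formula then gives the gain in the angle.

The proof in \cite{Arh} combines Rota dilations, the analyticity method of G. Pisier \cite{Pis1}, a noncommutative Stein inequality, interpolation of $R$-analyticity and the Kalton--Weis theorem \cite{KaW}; see also \cite{Arh2}. The shortest alternative known to us goes back to M. Cowling \cite{Cow} and is used in \cite{JMX}, \cite{Hyt} and \cite[Theorem 4]{Xu}. It obtains one calculus by transference and another on a Hilbert space, identifies the given space as an interpolation space between the two, and interpolates the angles. Our proof takes place on one space. The second calculus and the interpolation of the spaces $L^p(M,E)$ are replaced by the computation of Lemma \ref{lem:gap}, and no $R$-boundedness is needed. The only substantial analytic result we quote is the Marcinkiewicz theorem for UMD spaces, a form of the multiplier theorem on which the earlier proofs also rest.

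Two of our steps are known and are proved here for completeness. The transference argument is that of \cite{CW}, \cite{Cow} and \cite{HP}. The passage from imaginary powers to the calculus is essentially \cite[Theorem 5.4]{CDMY}. The use of \eqref{eq:two} to lower the angle appears to be new. For the Ornstein--Uhlenbeck semigroup, the interpolation hypothesis was recently removed by J. van Neerven \cite{Nee} with different methods.

Section 2 collects background material. Theorem \ref{th:C} is proved in Section 3. In Section 4 we deduce Theorems \ref{th:B} and \ref{th:A} and discuss examples.

\section{Preliminaries}

\paragraph{Vector valued noncommutative $L^p$-spaces.}
Let $1<p<\infty$. A Markov map induces a contraction between the $L^p$-spaces, compatibly with composition \cite[Theorem 5.1]{HJX}. A $w^*$-continuous group of Markov maps induces a weakly, hence strongly, continuous group.

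An operator space $E$ is locally-$C^*(\mathbb F_\infty)$ if its finite dimensional subspaces embed into $C^*(\mathbb F_\infty)$ with uniformly bounded cb-distortion. The construction of $L^p(M,E)$ is due to G. Pisier \cite{Pis2} and M. Junge (see \cite{Jun} and the references in \cite[Section 2]{Arh}). We use only the following basic properties, in which the algebras have QWEP and all constants depend only on $E$.
\begin{itemize}
\item[(a)] $L^p(M,E)$ is the completion of $L^p(M)\ot E$ for a cross norm, and is a subspace of an ultrapower of some $S^p_I(E)$.
\item[(b)] For Markov maps $S\colon M\to N$, the operators $S\ot Id_E\colon L^p(M,E)\to L^p(N,E)$ are uniformly bounded.
\item[(c)] $S^p_n(L^p(M,E))$ is canonically isomorphic to $L^p(M_n\ot M,E)$, uniformly in $n$.
\end{itemize}

An operator space $F$ is $\OUMD_q$ if martingale differences are uniformly unconditional in $L^q(M,F)$ for all filtrations of finite hyperfinite algebras $M$. The stronger property $\OUMD'_q$ requires this for all algebras with QWEP. The UMD constant of a Banach space does not increase on passing to subspaces or ultrapowers, and the UMD property is stable under complex interpolation and implies reflexivity \cite[Chapter 4]{HNVW1}.

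\paragraph{Functional calculus.}
We refer to \cite{Haa}. A closed densely defined operator $A$ is sectorial of type $\omega_0$ if its spectrum lies in $\overline{\Sigma_{\omega_0}}$ and $z(z-A)^{-1}$ is bounded outside each larger sector. The negative generator of a bounded strongly continuous semigroup is of type $\frac\pi2$. Let $\omega_0<\omega<\pi$, and let $H^\infty_0(\Sigma_\omega)$ consist of the functions in $H^\infty(\Sigma_\omega)$ which are $O(\min(|z|,|z|^{-1})^s)$ for some $s>0$. For such a function,
\begin{equation}\label{eq:cauchy}
f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}f(z)(z-A)^{-1}\,dz,\qquad\omega_0<\nu<\omega.
\end{equation}
The $H^\infty(\Sigma_\omega)$ calculus is bounded if $\norm{f(A)}\leq C\norm{f}_{H^\infty(\Sigma_\omega)}$ for all these $f$. On $L^p(M,E)$, it is completely bounded if the calculus of $Id_{S^p}\ot A$ is bounded on $S^p(L^p(M,E))$.

If $A$ has dense range, then $f(A)$ is defined as a closed operator for every $f\in H^\infty(\Sigma_\omega)$. It does not depend on $\omega$, and $f\mapsto f(A)$ is a homomorphism on the algebra of functions for which $f(A)$ is bounded. In this case we also have the \emph{convergence lemma} \cite[Proposition 5.1.4]{Haa}: if a bounded sequence $(f_j)$ of $H^\infty(\Sigma_\omega)$ tends pointwise to $f$ and $\sup_j\norm{f_j(A)}<\infty$, then $f(A)$ is bounded and $\norm{f(A)}\leq\liminf_j\norm{f_j(A)}$.

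\paragraph{Multipliers and transference.}
The vector valued Marcinkiewicz theorem is due to J. Bourgain \cite{Bou}; see also \cite[Section 8.3]{HNVW2}.

\begin{thm}\label{th:M}
Let $Y$ be a $\UMD$ space. There is a constant $C_Y$ such that every $m\in C^1(\R\setminus\{0\})$ has Fourier multiplier norm on $L^2(\R,Y)$ at most
$$
C_Y\Big(\norm{m}_\infty+\sup_{j\in\Z,\ \pm}\int_{2^j}^{2^{j+1}}|m'(\pm\xi)|\,d\xi\Big).
$$
\end{thm}

We write $\widehat k(\xi)=\int_\R k(t)e^{-i\xi t}\,dt$, and for $w\in C^1(\R)$ we put
$$
\norm{w}_V=\norm{w}_\infty+\sup_{x\in\R}\int_x^{x+1}|w'|.
$$

\begin{prop}\label{prop:tr}
Let $(U_t)_{t\in\R}$ be a strongly continuous group on a $\UMD$ space $Y$, with $\norm{U_t}\leq c$. If $k\in L^1(\R)$ and $\widehat k(\xi)=w(\log|\xi|)$ with $w\in C^1(\R)$, then
$$
\Big\|\int_\R k(t)U_t\,dt\Big\|\leq c^2C_Y\norm{w}_V.
$$
\end{prop}

\begin{proof}
Let $n(k)$ be the norm of convolution by $k$ on $L^2(\R,Y)$. Theorem \ref{th:M} gives $n(k)\leq C_Y\norm{w}_V$, so it suffices to prove that $\norm{\int k(t)U_t\,dt}\leq c^2n(k)$ for every $k\in L^1(\R)$. By density, we may take $k$ supported in some interval $[-L,L]$. Given $y\in Y$ and $R>0$, put $y'=\int k(t)U_ty\,dt$ and $g(s)=1_{[-R-L,R+L]}(s)U_{-s}y$. Then $(k*g)(s)=U_{-s}y'$ for $|s|\leq R$. Hence $\sqrt{2R}\,\norm{y'}\leq c^2n(k)\sqrt{2(R+L)}\,\norm{y}$, and we let $R\to\infty$.
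\end{proof}

\section{Two-sided dilations}

In this section we assume the hypotheses of Theorem \ref{th:C}. The semigroup is bounded, and $X$ is reflexive because $QJ=Id_X$. Thus $X=\ker A\oplus\overline{\operatorname{Ran}A}$ \cite[Proposition 2.1.1]{Haa}. Both summands are invariant, and the theorem is trivial on the first. Identity \eqref{eq:two} holds on the second if we restrict $J$ and compose $Q$ with the projection. We therefore assume that $A$ has dense range.

The first lemma is the only place where \eqref{eq:two} is used.

\begin{lemma}\label{lem:even}
There is a constant $K$ such that, for $\frac\pi2<\omega<\pi$ and $f\in H^\infty(\Sigma_\omega)$, the operator $f(A)$ is bounded and
$$
\norm{f(A)}\leq K\norm{\widetilde f}_V,\qquad\text{where}\quad\widetilde f(x)=f(ie^x)+f(-ie^x).
$$
\end{lemma}

\begin{proof}
Suppose first that $f\in H^\infty_0(\Sigma_\omega)$. Choose $\frac\pi2<\nu<\omega$ and define an even function on $\R\setminus\{0\}$ by
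$$
k(t)=-\frac1{2\pi i}\int_{\partial\Sigma_\nu}f(z)e^{|t|z}\,dz.
$$
It is integrable, since $\int_0^\infty|e^{tz}|\,dt=|z\cos\nu|^{-1}$ on $\partial\Sigma_\nu$. Insert $(z-A)^{-1}=-\int_0^\infty e^{tz}T_t\,dt$ into \eqref{eq:cauchy}, and do the same with a scalar $i\xi\neq0$ in place of $A$. Fubini's theorem gives
$$
f(A)=\int_0^\infty k(t)T_t\,dt,\qquad f(i\xi)=\int_0^\infty k(t)e^{-i\xi t}\,dt.
$$
As $k$ is even, \eqref{eq:two} yields
$$
2f(A)=Q\Big(\int_\R k(t)U_t\,dt\Big)J,\qquad\widehat k(\xi)=f(i\xi)+f(-i\xi)=\widetilde f(\log|\xi|).
$$
The estimate now follows from Proposition \ref{prop:tr}.

For general $f$, let $h(u)=e^{-u^2}$ and $f_\varepsilon(z)=h(\varepsilon\log z)f(z)$, where $0<\varepsilon<1$. These functions belong to $H^\infty_0(\Sigma_\omega)$, are uniformly bounded, and tend pointwise to $f$ as $\varepsilon\to0$. We have
$$
\widetilde{f_\varepsilon}(x)=\sum_\pm h\big(\varepsilon x\pm i\varepsilon\tfrac\pi2\big)f(\pm ie^x).
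$$
The functions $x\mapsto f(\pm ie^x)$ have bounded derivatives by Cauchy's inequalities, and $h'$ is bounded on the strip $|\operatorname{Im}u|\leq\frac\pi2$. So, uniformly in $x$,
$$
\widetilde{f_\varepsilon}(x)=h(\varepsilon x)\widetilde f(x)+O(\varepsilon),\qquad
(\widetilde{f_\varepsilon})'(x)=h(\varepsilon x)(\widetilde f)'(x)+O(\varepsilon).
$$
Since $0<h\leq1$ on $\R$, we get $\norm{\widetilde{f_\varepsilon}}_V\leq\norm{\widetilde f}_V+O(\varepsilon)$. The convergence lemma finishes the proof.
\end{proof}

By Cauchy's inequalities again, there is a constant $K'$ such that
\begin{equation}\label{eq:crude}
\norm{f(A)}\leq K'\norm{f}_{H^\infty(\Sigma_\pi)},\qquad f\in H^\infty(\Sigma_\pi).
\end{equation}
In particular, $A^i$ is bounded and invertible, with powers $A^{in}$. The next lemma is the key step. Its test functions are the Fej\'er means of the sawtooth, the classical example of a bounded function with unbounded conjugate.

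\begin{lemma}\label{lem:gap}
There exist $0<\gamma<\frac\pi2$ and $C_1$ such that $\norm{A^{in}}\leq C_1e^{\gamma|n|}$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $\mu=e^{b+ia}$, with $a,b$ real, belong to the spectrum of $A^i$. For an integer $r\geq2$, put
$$
P(\zeta)=\sum_{0<|n|<r}\Big(1-\frac{|n|}r\Big)\frac{e^{-ina}\zeta^n}{2n\cosh(n\pi/2)},\qquad f(z)=P(z^i).
$$
Since $(ie^x)^{in}+(-ie^x)^{in}=2\cosh(n\pi/2)e^{inx}$, we have
$$
\widetilde f(x)=\sum_{0<|n|<r}\Big(1-\frac{|n|}r\Big)\frac{e^{in(x-a)}}n.
$$
This $2\pi$-periodic function vanishes at $a$. Its derivative is $i(\Phi_r(x-a)-1)$, where the Fej\'er kernel $\Phi_r$ is nonnegative and has mean $1$. Its variation over a period is therefore at most $4\pi$, and $\norm{\widetilde f}_V\leq8\pi$.

Now $P(\mu)$ lies in the spectrum of $P(A^i)=f(A)$. Lemma \ref{lem:even} gives
$$
\sum_{n=1}^{r-1}\Big(1-\frac nr\Big)\frac{\sinh(n|b|)}{n\cosh(n\pi/2)}=|P(\mu)|\leq\norm{f(A)}\leq8\pi K.
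$$
If $|b|\geq\frac\pi2$, the left-hand side is at least $\tanh(\frac\pi2)\sum_{n<r}(\frac1n-\frac1r)$, which tends to infinity with $r$. Hence $|b|<\frac\pi2$. The spectrum of $A^i$ is compact, so $A^i$ and its inverse both have spectral radius smaller than $e^\gamma$ for some $0<\gamma<\frac\pi2$. The spectral radius formula gives the result.
\end{proof}

It remains to expand an arbitrary function in the powers $z^{in}$ (compare \cite{CDMY}).

\begin{lemma}\label{lem:exp}
Let $0<\omega<\pi$ and $f\in H^\infty(\Sigma_\omega)$. There are functions $f_n\in H^\infty(\Sigma_\pi)$, $n\in\Z$, such that $f(z)=\sum_nz^{in}f_n(z)$ uniformly on $\Sigma_\beta$ for each $\beta<\omega$, and
\begin{equation}\label{eq:coef}
\norm{f_n}_{H^\infty(\Sigma_\pi)}\leq C_2e^{-\theta|n|}\norm{f}_{H^\infty(\Sigma_\theta)},\qquad0<\theta\leq\omega,
\end{equation}
where $C_2$ is an absolute constant.
\end{lemma}

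\begin{proof}
Fix $\varphi\in C_c^\infty(\R)$ with $\sum_n\varphi(s-n)=1$. Its inverse Fourier transform $\kappa$ is entire and is $O((1+|u|^2)^{-1})$ on the strip $|\operatorname{Im}u|\leq2\pi$. Put $g(v)=f(e^v)$ and
$$
f_n(z)=\int_\R\kappa(\log z-v)e^{-inv}g(v)\,dv,\qquad z\in\Sigma_\pi.
$$
For $0<\beta<\theta$, move the line of integration to $\operatorname{Im}v=-\beta\operatorname{sgn}n$, on which $|e^{-inv}|=e^{-\beta|n|}$. Letting $\beta\to\theta$ proves \eqref{eq:coef}.

Since $|z^{in}|\leq e^{\beta|n|}$ on $\Sigma_\beta$, the case $\theta=\omega$ of \eqref{eq:coef} shows that the series converges uniformly on $\Sigma_\beta$ for $\beta<\omega$. On the real line, $x\mapsto e^{inx}f_n(e^x)$ has Fourier transform $\varphi(\cdot-n)\widehat g$. These functions therefore add up to $g$ as tempered distributions. So the sum of the series agrees with $f$ on $(0,\infty)$, and hence on $\Sigma_\omega$.
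\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Fix $\gamma<\theta_0<\frac\pi2$. Suppose that $A$ is sectorial of type $\omega_0$, and let $f\in H^\infty(\Sigma_\omega)$ with $\max(\omega_0,\theta_0)<\omega<\pi$. By Lemma \ref{lem:gap}, \eqref{eq:crude} and \eqref{eq:coef},
$$
\sum_{n\in\Z}\norm{A^{in}f_n(A)}\leq C_1C_2K'\sum_{n\in\Z}e^{-(\theta_0-\gamma)|n|}\,\norm{f}_{H^\infty(\Sigma_{\theta_0})}.
$$
Apply the convergence lemma to the partial sums of $\sum_nz^{in}f_n$ on a sector $\Sigma_\beta$ with $\omega_0<\beta<\omega$. We obtain
\begin{equation}\label{eq:final}
\norm{f(A)}\leq C_3\norm{f}_{H^\infty(\Sigma_{\theta_0})},
\end{equation}
where $C_3$ does not depend on $f$, $\omega$ or $\omega_0$.

We use \eqref{eq:final} twice. First take $\omega_0=\frac\pi2$ and $f(z)=\lambda/(\lambda-z)$ with $\operatorname{Re}\lambda<0$. This function is bounded on some sector of angle larger than $\frac\pi2$, and $|f|\leq1/\cos\theta_0$ on $\Sigma_{\theta_0}$. Hence $\norm{\lambda(\lambda-A)^{-1}}\leq L:=C_3/\cos\theta_0$ on the whole open left half-plane. By the Neumann series, the resolvent exists and has norm at most $2L/|\lambda|$ on each disc $|z-\lambda|\leq|\lambda|/(2L)$. So $A$ is sectorial of some type $\omega_0<\frac\pi2$.

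With this new value of $\omega_0$, estimate \eqref{eq:final} shows that the $H^\infty(\Sigma_\theta)$ calculus is bounded whenever $\max(\omega_0,\theta_0)<\theta<\frac\pi2$.
\end{proof}

\section{Applications to functional calculus}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $N$, $J$ and $(U_t)$ be as in Definition \ref{def:dil}. Since $U_t$ is an automorphism preserving $\psi$, its adjoint is $U_{-t}$. Also $J^{**}=J$. Thus $T_t=T_t^*=J^*U_{-t}J$ for $t\geq0$, and together with \eqref{eq:dil} this gives
\begin{equation}\label{eq:rev}
T_{|t|}=J^*U_tJ,\qquad t\in\R.
\end{equation}

Put $X=S^p(L^p(M,E))$ and $Y=S^p(L^p(N,E))$. We apply (b) and (c) to the Markov maps $Id_{M_n}\ot S$, where $S$ is one of $T_t$, $U_t$, $J$, $J^*$. It follows that the maps $Id_{S^p}\ot S\ot Id_E$ are bounded between the corresponding spaces $X$ and $Y$, uniformly in $t$. Strong continuity in $t$ and identity \eqref{eq:rev} hold on elementary tensors, and hence everywhere by density.

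By (a) and (c), the UMD constants of the spaces $S^p_n(L^p(N,E))$ are bounded in terms of that of $S^p(E)$. Their increasing union is dense in $Y$, so $Y$ is UMD. Theorem \ref{th:C}, applied to the negative generator $Id_{S^p}\ot A_p$ on $X$, gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
We only have to check that $S^p(E)$ is UMD. In both cases $F$ is $\OUMD_q$. Applied to the filtrations $L^\infty(\Omega,\mathcal F_k)\ot M_n$, this says that the spaces $S^q_n(F)$ are UMD uniformly in $n$. So $S^q(F)$ is UMD. By \cite[Corollary 1.4]{Pis2},
$$
S^p(E)=\big(S^2(OH(I)),S^q(F)\big)_\alpha,
$$
and $S^2(OH(I))$ is a Hilbert space. Hence $S^p(E)$ is UMD, and Theorem \ref{th:B} applies.
\end{proof}

We end with two families of examples.

\paragraph{Poisson and $q$-Ornstein--Uhlenbeck semigroups.}
The Poisson semigroup of a free group and the $q$-Ornstein--Uhlenbeck semigroups are selfadjoint and QWEP-dilatable \cite[Section 5]{Arh}. Theorem \ref{th:B} covers them whenever $S^p(E)$ is UMD.

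\paragraph{Symmetric diffusion semigroups.}
Let $(\Omega,\mu)$ be a standard $\sigma$-finite measure space. Let $(T_t)_{t\geq0}$ be a semigroup of positive unital maps which are contractive on every $L^p(\Omega)$, and which is selfadjoint and strongly continuous on $L^2(\Omega)$. Equip $\Omega'=\Omega^\R$ with the law of the associated stationary Markov process $(x_t)_{t\in\R}$. Let $(U_t)$ be the shift group, and put $Jf=f(x_0)$ and $Q=J^*$. By symmetry, $\int f(x_t)g(x_0)=\int(T_{|t|}f)g\,d\mu$, which is \eqref{eq:two}.

Let $1<p<\infty$. The shift is strongly continuous on $L^p(\Omega')$, because
$$
\norm{U_tJf-Jf}_2^2=2\langle f-T_{|t|}f,f\rangle
$$
and the products $f_1(x_{t_1})\cdots f_n(x_{t_n})$ with $f_j\in L^1\cap L^\infty$ span a dense subspace. The maps $J$, $Q$, $U_t$ are positive contractions, so they extend to Bochner spaces. Theorem \ref{th:C} then gives a bounded $H^\infty(\Sigma_\theta)$ calculus with $\theta<\frac\pi2$ on $L^p(\Omega,Z)$ for \emph{every} UMD space $Z$.

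\begin{remark}
On a UMD space, a bounded calculus of angle $<\frac\pi2$ implies $R$-analyticity \cite[Theorem 5.3]{KaW}. So the semigroups of Theorem \ref{th:B} and of the last example are $R$-analytic. For standard measure spaces, this answers the last problem of \cite{Xu}.
\end{remark}

\small
\begin{thebibliography}{HNVW2}

\bibitem[Arh]{Arh} C. Arhancet. Analytic semigroups on vector valued noncommutative $L^p$-spaces. Studia Math. 216 (2013), 271--290. Numbering as in arXiv:1211.3426.

\bibitem[Arh2]{Arh2} C. Arhancet. Dilations of semigroups on von Neumann algebras and noncommutative $L^p$-spaces. J. Funct. Anal. 276 (2019), 2279--2314.

\bibitem[Bou]{Bou} J. Bourgain. Vector-valued singular integrals and the $H^1$-BMO duality. In: Probability theory and harmonic analysis, Dekker, 1986, 1--19.

\bibitem[CW]{CW} R. Coifman and G. Weiss. Transference methods in analysis. CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.

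\bibitem[Cow]{Cow} M. Cowling. Harmonic analysis on semigroups. Ann. of Math. 117 (1983), 267--283.

\bibitem[CDMY]{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi. Banach space operators with a bounded $H^\infty$ functional calculus. J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem[HJX]{HJX} U. Haagerup, M. Junge and Q. Xu. A reduction method for noncommutative $L_p$-spaces and applications. Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

\bibitem[Haa]{Haa} M. Haase. The functional calculus for sectorial operators. Birkh\"auser, 2006.

\bibitem[HP]{HP} M. Hieber and J. Pr\"uss. Functional calculi for linear operators in vector-valued $L^p$-spaces via the transference principle. Adv. Differential Equations 3 (1998), 847--872.

\bibitem[Hyt]{Hyt} T. Hyt\"onen. Littlewood-Paley-Stein theory for semigroups in UMD spaces. Rev. Mat. Iberoam. 23 (2007), 973--1009.

\bibitem[HNVW1]{HNVW1} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis. Analysis in Banach spaces, Vol. I. Springer, 2016.

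\bibitem[HNVW2]{HNVW2} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis. Analysis in Banach spaces, Vol. II. Springer, 2017.

\bibitem[Jun]{Jun} M. Junge. Fubini's theorem for ultraproducts of noncommutative $L_p$-spaces. Canad. J. Math. 56 (2004), 983--1021.

\bibitem[JMX]{JMX} M. Junge, C. Le Merdy and Q. Xu. $H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces. Ast\'erisque 305 (2006).

\bibitem[KaW]{KaW} N. Kalton and L. Weis. The $H^\infty$-calculus and sums of closed operators. Math. Ann. 321 (2001), 319--345.

\bibitem[Nee]{Nee} J. van Neerven. Dimension-free $H^\infty$-calculus of angle $<\pi/2$ for UMD-valued Ornstein--Uhlenbeck operators. arXiv:2609.04974 (2026).

\bibitem[Pis1]{Pis1} G. Pisier. Holomorphic semi-groups and the geometry of Banach spaces. Ann. of Math. 115 (1982), 375--392.

\bibitem[Pis2]{Pis2} G. Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. Ast\'erisque 247 (1998).

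\bibitem[Xu]{Xu} Q. Xu. $H^\infty$ functional calculus and maximal inequalities for semigroups of contractions on vector-valued $L_p$-spaces. Int. Math. Res. Not. (2015), 5715--5732. arXiv:1402.2344.

\end{thebibliography}
\end{document}
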